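\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}^{1,2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Large deviations for occupation times of critical branching systems and a quadratic equation with a forcing term}
\author{Claude}
\date{Autonomous unpublished manuscript}
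\maketitle

\begin{abstract}
We study the time average $L_T$ of super-Brownian motion $(\sigma=0)$ and of critical binary branching Brownian motion $(\sigma=1)$ in $\R^N$, $N\ge5$, started from a homogeneous state. Its exponential moments are governed by
\[
\partial_tv-\Delta v=v^2+V(x)(1+\sigma v)\quad\mbox{in}\quad(0,\infty)\times\R^N,\qquad v(0,\cdot)=0.
\]
We prove the full large deviation principle for $L_T$, with no restriction on the size of the deviation. For super-Brownian motion the rate function equals $\frac14\int(\Delta\rho)^2/\rho$ on smooth densities near the mean, but not everywhere. We also show that the upper tail rate is strictly convex for every nonnegative observable if and only if $N\le15$.
\end{abstract}

\section{Introduction}
This paper deals with large deviations of the occupation measure
\[
Y_T:=\int_0^TX_t\,dt,\qquad L_T:=\frac1TY_T,
\]
where $X$ is one of two critical branching systems in $\R^N$, labelled by $\sigma\in\{0,1\}$.
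\begin{itemize}
\item $\sigma=0$: super-Brownian motion with spatial generator $\Delta$ and branching mechanism $z^2$, started from Lebesgue measure.
\item $\sigma=1$: particles start from a Poisson process of intensity one and move independently with generator $\Delta$. At rate $2$ each particle is replaced by zero or two particles, with equal probabilities.
\end{itemize}
Put $F_V(v):=v^2+V(1+\sigma v)$. The exponential moments of $\la Y_T,V\ra:=\int V\,dY_T$ are described by the parabolic problem with a forcing term
\begin{equation}
\tag{$\mbox{P}_V$}\label{P}
\partial_tv-\Delta v=F_V(v)\quad\mbox{in}\quad(0,\infty)\times\R^N,\qquad v(0,\cdot)=0,
\end{equation}
whose stationary version is
\begin{equation}
\tag{$\mbox{S}_V$}\label{S}
-\Delta u=F_V(u)\quad\mbox{in}\quad\R^N,\qquad u(x)\to0\quad\mbox{as}\quad|x|\to\infty.
\end{equation}
For $N\ge5$ we establish the following properties:
\begin{itemize}
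\item[(A1)] $L_T$ satisfies a large deviation principle with speed $T$ on the whole space of nonnegative Radon measures;
\item[(A2)] if $\sigma=0$, the rate function coincides with
\[
I_0(\rho):=\frac14\int_{\R^N}\frac{(\Delta\rho)^2}{\rho}\,dx
\]
on a large class of densities $\rho$, but is strictly smaller on others;
\item[(A3)] the upper tail rate of $\la L_T,V\ra$ is strictly convex for all nontrivial $V\ge0$ in $C_c(\R^N)$ if and only if $N\le15$.
\end{itemize}

The problem goes back to Cox and Griffeath \cite{CG}, who found the order of the deviation probabilities for the particle system. The speed is $T^{1/2}$ for $N=3$, $T/\log T$ for $N=4$, and $T$ for $N\ge5$. The low dimensions, which we do not treat, were studied further in \cite{IL,LR,DR,L2}. The closest earlier work is that of Lee \cite{L}, who analysed $L_T$ for super-Brownian motion by means of the semilinear equation. We attribute to that work the principle near the mean, with rate $I_0$, and claim no novelty for it. See also \cite{ASS} for exponential moment bounds on the lattice. As far as we know, the principles available for $N\ge5$ are local: they cover deviations that correspond to small $V$, and (A1) has remained open for both systems. The usual route to a full principle, the G\"artner--Ellis theorem, requires the limiting logarithmic moment generating function to be steep. We shall see that it is not steep in general.

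Our starting point is the work of Ishige and Katayama \cite{IK} on
\[
-\Delta u=\alpha(x)u^p+\kappa\mu\quad\mbox{in}\quad\R^N,\qquad\mu\ge0.
\]
Their key idea has two parts. First, solvability for a larger forcing term makes the minimal solution stable. Second, stability is tested with powers of the solution and of its Kelvin transform, which bounds the solution up to the threshold $\kappa^*$, where the linearization degenerates. For $p=2$ and $\alpha\equiv1$ their range of exponents is exactly $5\le N\le15$. Large deviations are not considered in \cite{IK}. Here we extend the first part to sign-changing forcing terms and to the parabolic problem, and we use the second part to decide when steepness holds.
\medskip

Throughout, $N\ge5$. We write $\Gamma$ for the fundamental solution of $-\Delta$, $B(0,R)$ for open balls, and $\cD$ for the closure of $C_c^\infty(\R^N)$ under $\|\nabla\cdot\|_{L^2}$. Let
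\[
h(x):=(1+|x|^2)^{-\frac{N-2}{2}}.
\]
Then $-\Delta h>0$ and $h\in L^2\cap L^{N/2}$. Let $\cX$ and $\cY$ be the Banach spaces of continuous functions with finite norms
\[
\|u\|_\cX:=\sup|u|/h,\qquad\|V\|_\cY:=\sup|V|/h^2.
\]
The space ${\mathcal M}$ of nonnegative Radon measures carries the vague topology.

\begin{definition}\label{D1}
Let $V\in\cY$.
\begin{itemize}
\item[\rm(1)] Let $v\in L^2_{\rm loc}([0,t_0)\times\R^N)$ be bounded from below, and extend it by $0$ to $t<0$. We call $v$ a weak solution of \eqref{P} on $(0,t_0)$ if $\partial_tv-\Delta v=F_V(v)1_{\{t>0\}}$ as distributions on $(-\infty,t_0)\times\R^N$. We call it a supersolution if $\ge$ holds.
\item[\rm(2)] We denote by $v^V$ the unique maximal solution that is bounded on compact time intervals. The set of $V\in\cY$ for which $v^V$ exists for all times is $\cG$, and the interior of $\cG$ in $\cY$ is $\cO$.
\item[\rm(3)] Solutions and supersolutions of \eqref{S} are understood in the weak sense, among functions $u\in\cD$ with $|u|\le C|x|^{-2}$. A solution $u$ is stable if
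\[
Q_u(\psi):=\int_{\R^N}\big(|\nabla\psi|^2-(2u+\sigma V)\psi^2\big)\,dx\ge0\quad\mbox{for}\quad\psi\in\cD.
\]
It is strictly stable if $Q_u(\psi)>0$ for $\psi\ne0$.
\end{itemize}
\end{definition}

The first theorem gives property (A1) and is our main result.

\begin{theorem}\label{T1}
Let $N\ge5$ and $\sigma\in\{0,1\}$. Then $\cO$ is a convex neighbourhood of $0$, and the following hold.
\begin{itemize}
\item[\rm(1)] If $V\in\cO$, then \eqref{S} has exactly one stable solution $u^V$, and
\begin{equation}\label{1.1}
\lim_{T\to\infty}\frac1T\log\EE\,e^{\la Y_T,V\ra}=\Lambda(V):=\int_{\R^N}F_V(u^V)\,dx.
\end{equation}
The function $\Lambda$ is real analytic on $\cO$. If $V\notin\overline\cO$, the expectation is infinite for all large $T$.
\item[\rm(2)] The laws of $L_T$ satisfy the large deviation principle on ${\mathcal M}$ with speed $T$ and the convex good rate function
\[
I(\rho):=\sup\{\la\rho,V\ra-\Lambda(V)\,:\,V\in\cO\cap C_c(\R^N)\}.
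\]
That is, $I$ has compact sublevel sets, and every Borel set $E\subset{\mathcal M}$ satisfies
\[
-\inf_{E^\circ}I\le\liminf_{T\to\infty}\frac1T\log\PP(L_T\in E)\le\limsup_{T\to\infty}\frac1T\log\PP(L_T\in E)\le-\inf_{\overline E}I.
\]
\end{itemize}
\end{theorem}

The second theorem gives property (A2). We identify a density $\rho$ with the measure $\rho\,dx$.

\begin{theorem}\label{T2}
Let $N\ge5$ and $\sigma=0$. Let $\rho=1+\Gamma*f>0$ with $f\in C_c^\infty(\R^N)$, and set $u_\rho:=f/(2\rho)$ and $W_\rho:=-\Delta u_\rho-u_\rho^2$.
\begin{itemize}
\item[\rm(1)] We have
$\displaystyle I(\rho)=I_0(\rho)-\inf_{V\in\cO\cap C_c}\int_{\R^N}(u^V-u_\rho)^2\rho\,dx$.
\item[\rm(2)] If $W_\rho\in\overline\cO$, then $I(\rho)=I_0(\rho)$. This applies to every $f\ge0$, and to every $f$ that is supported in a fixed ball and is small in $C^2$.
\item[\rm(3)] If $\psi\in C_c^\infty(\R^N)\setminus\{0\}$, then $I(1+M\psi^4)<I_0(1+M\psi^4)$ for all large $M$.
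\end{itemize}
\end{theorem}

For $V\in C_c(\R^N)$ define
\begin{gather*}
J_V(a):=\sup\{\kappa a-\Lambda(\kappa V)\,:\,\kappa\in\R,\ \kappa V\in\cO\},\\
\kappa^*:=\sup\{\kappa\,:\,\kappa V\in\cO\},\qquad a^*:=\lim_{\kappa\uparrow\kappa^*}\frac{d}{d\kappa}\Lambda(\kappa V).
\end{gather*}
If $\kappa^*$ and $a^*$ are finite, then steepness fails, and $J_V$ is affine on $[a^*,\infty)$ with slope $\kappa^*$. The third theorem gives property (A3).

\begin{theorem}\label{T3}
Let $N\ge5$ and $\sigma\in\{0,1\}$. If $V\in C_c(\R^N)\setminus\{0\}$ is nonnegative, then $\kappa^*<\infty$,
\[
\lim_{T\to\infty}\frac1T\log\PP(\la L_T,V\ra\ge a)=-J_V(a)\quad\mbox{for all}\quad a>\int_{\R^N}V\,dx,
\]
and $J_V$ is analytic and strictly convex on $(\int V\,dx,a^*)$. Moreover:
\begin{itemize}
\item[\rm(1)] if $N\le15$, then $a^*=\infty$ for every such $V$;
\item[\rm(2)] if $N\ge16$, then $a^*<\infty$ for some such $V\in C_c^\infty(\R^N)$;
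\item[\rm(3)] if $\sigma=0$, then for every $N\ge5$ there is a sign-changing $V\in C_c^\infty(\R^N)$ with $\kappa^*<\infty$ and $a^*<\infty$.
\end{itemize}
\end{theorem}

Theorem~\ref{T1} also covers the occupation time of a set, which is the quantity considered in \cite{CG}.

\begin{corollary}\label{C1}
Let $N\ge5$, $\sigma\in\{0,1\}$, and let $A$ be a bounded Borel set with $|\partial A|=0$. Then $L_T(A)$ satisfies the large deviation principle on $\R$ with speed $T$ and good rate function $a\mapsto\inf\{I(\rho):\rho(A)=a\}$.
\end{corollary}

The proofs run as follows. We first show that a global weak solution for the forcing term $V+\varepsilon h^2$ forces $|v^V|\le Ch$ for all times (see Lemma~\ref{L3.1}). The concave truncation used there adapts ideas of \cite{BCMR,BrC}. It also shows that blow-up is complete outside $\overline\cO$, in the spirit of \cite{BaC}. As in \cite{IK}, the larger forcing term then yields strict stability, and this gives \eqref{1.1} (see Lemmas~\ref{L4.2} and \ref{L4.3}).

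Exponential tilting proves the lower bound only at gradients of $\Lambda$. The remaining deviations are produced by a burst of mass of order $T$, created shortly before time $T$. We show that every $V\in C_c(\R^N)\setminus\overline\cO$ gives rise to such a burst (see Lemma~\ref{L5.3}). Superposition of independent systems and convex duality then give the full lower bound. Bursts are also the reason why $I<I_0$ in Theorem~\ref{T2}~(3).

Section~2 collects basic facts on \eqref{P} and on exponential moments. Sections~3 and 4 treat \eqref{P} and \eqref{S}, respectively. Theorem~\ref{T1} and Corollary~\ref{C1} are proved in Section~5, and Theorem~\ref{T2} in Section~6. Section~7 contains the uniform estimate up to the threshold, and Section~8 the proof of Theorem~\ref{T3}.

\section{Preliminary}
The letters $C$ and $c$ stand for positive constants that may change from line to line. Integrals without a domain are over $\R^N$.

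\subsection{Function spaces and the set $\cG$}
\begin{lemma}\label{L2.1}
The map $f\mapsto\Gamma*f$ is compact from $\cY$ to $\cX$ and takes values in $\cD$. Moreover,
\begin{equation}\label{2.1}
\lim_{|x|\to\infty}\frac{(\Gamma*f)(x)}{\Gamma(x)}=\int f\,dy.
\end{equation}
If $f\ge0$ and $f\not\equiv0$, then $\Gamma*f\ge ch$.
\end{lemma}
\begin{pf}
As $|x|\to\infty$, we have
\[
\int|\Gamma(x-y)-\Gamma(x)|h(y)^2\,dy=o(\Gamma(x)).
\]
Indeed, dominated convergence applies on $\{|y|<|x|/2\}$, and the complement contributes $O(|x|^{6-2N})$. Hence \eqref{2.1} holds uniformly for $\|f\|_\cY\le1$. Since $\nabla\Gamma*f$ is uniformly bounded, the Arzel\`a--Ascoli theorem gives compactness. The inclusion in $\cD$ follows from $h^2\in L^{2N/(N+2)}$, and the lower bound follows from \eqref{2.1}.
\end{pf}

In particular, $u\in\cX$ solves \eqref{S} if and only if $u=\Gamma*F_V(u)$. By standard parabolic theory, $v^V$ is continuous in time with values in $L^1\cap C_0$, it is locally in $W^{2,1}_p$ for all $p<\infty$, and it lies below every bounded supersolution.

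\begin{lemma}\label{L2.2}
Let $V,V'\in\cY$.
\begin{itemize}
\item[\rm(1)] We have $1+\sigma v^V>0$ and $v^V\ge-\Gamma*|V|$. Hence $V\in\cG$ whenever \eqref{P} has a global supersolution that is bounded on compact time intervals.
\item[\rm(2)] If $V\le V'$ and $V'\in\cG$, then $V\in\cG$ and $v^V\le v^{V'}$.
\item[\rm(3)] The set $\cG$ is convex, and $0\in\cO$.
\end{itemize}
\end{lemma}
\begin{pf}
Write $v=v^V$. If $\sigma=1$, then $(\partial_t-\Delta)(1+v)\ge V(1+v)$, so $1+v>0$. For both values of $\sigma$ it follows that $F_V(v)\ge-|V|$ where $v<0$, and the maximum principle gives (1). Since $1+\sigma v^{V'}>0$, the function $v^{V'}$ is a supersolution of \eqref{P} when $V\le V'$. This gives (2).

If $\sigma=0$, convex combinations of solutions are supersolutions for the corresponding combination of forcing terms. If $\sigma=1$, the same holds for $\ell=\log(1+v)$, which solves
\[
\partial_t\ell-\Delta\ell=|\nabla\ell|^2+2(\cosh\ell-1)+V.
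\]
So $\cG$ is convex. For small $\varepsilon>0$, the function $\varepsilon\Gamma*h^2$ is a supersolution for $V=\varepsilon h^2/2$. By (2), $0\in\cO$.
\end{pf}

Lemma~\ref{L2.2} shows that $\cO$ is convex and that
\begin{equation}\label{2.2}
\begin{gathered}
\cO=\{V\,:\,V+\varepsilon h^2\in\cG\mbox{ for some }\varepsilon>0\},\\
\cG\subset\overline\cO,\qquad\tau\overline\cO\subset\cO\quad\mbox{for}\quad0\le\tau<1.
\end{gathered}
\end{equation}

\subsection{Exponential moments}
Let $\PP^\lambda$ be the law of the system with initial density $\lambda>0$, so that $\PP=\PP^1$. Let $\PP_\mu$ be its law when started from a finite measure $\mu$, which is a point measure if $\sigma=1$. We use the following standard facts (see \cite{CG,E,I}).

The system is Markov, and the sum of independent systems is the system started from the sum of the initial states. In particular, $\PP^{\lambda+\lambda'}$ is the superposition of $\PP^\lambda$ and $\PP^{\lambda'}$. For $V\in\cY$ with $V\le0$, and $v=v^V$,
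\begin{equation}\label{2.3}
\EE^\lambda e^{\la Y_t,V\ra}=\exp\Big(\lambda\int v(t,x)\,dx\Big),\qquad
\EE_{\delta_x}e^{\la Y_t,V\ra}=\begin{cases}e^{v(t,x)}&\mbox{if }\sigma=0,\\1+v(t,x)&\mbox{if }\sigma=1.\end{cases}
\end{equation}
For $\phi,V_i\in C_c(\R^N)$, the laws under $\PP_\mu$ of $\la X_t,\phi\ra$ and of $(\la Y_t,V_i\ra)_{i\le k}$ are weakly continuous in $\mu$, as their Laplace transforms show. Finally, for a ball $B$,
\begin{equation}\label{2.4}
\EE^\lambda X_s(B)=\lambda|B|,\qquad{\rm Var}^\lambda X_s(B)=\lambda\sigma|B|+2\lambda\int_0^s\|e^{t\Delta}1_B\|_{L^2}^2\,dt.
\end{equation}

We need \eqref{2.3} without sign conditions and beyond blow-up.

\begin{lemma}\label{L2.3}
For every $V\in\cY$ there is a function $\hat v:[0,\infty)\times\R^N\to(-\infty,\infty]$, bounded from below and satisfying $1+\sigma\hat v>0$, with the following properties.
\begin{itemize}
\item[\rm(1)] Formulas \eqref{2.3} hold in $(0,\infty]$ with $v=\hat v$.
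\item[\rm(2)] If $\hat v(t_0,x_0)<\infty$ for some $x_0$, then $\hat v$ is a weak solution of \eqref{P} on $(0,t_0)$.
\item[\rm(3)] If $V\in\cG$, then $\hat v=v^V$.
\end{itemize}
\end{lemma}
\begin{pf}
Write $V=V_+-V_-$, and let $v_0:=v^{-V_-}$, which is global and bounded. Fix $t$. By the implicit function theorem, $v^{sV_+-V_-}=v_0+\sum_{n\ge1}s^nz_n$ in $C([0,t];L^1\cap C_0)$ for small $|s|$. With ${\mathcal L}:=\partial_t-\Delta-2v_0+\sigma V_-$, the coefficients vanish at time zero and solve
\begin{equation}\label{2.5}
{\mathcal L}z_1=V_+(1+\sigma v_0),\qquad{\mathcal L}z_n=\sum_{i=1}^{n-1}z_iz_{n-i}+\sigma V_+z_{n-1}\quad(n\ge2).
\end{equation}
Thus $z_n\ge0$. Set $z:=\sum_nz_n$ and $\hat v:=v_0+z$.

Apply \eqref{2.3} to $sV_+-V_-$ with $s\le0$. By monotone convergence, the $n$-th left derivative of either expectation at $s=0$ is the expectation of $e^{-\la Y_t,V_-\ra}\la Y_t,V_+\ra^n$. So these moments are the derivatives at $s=0$ of the right-hand sides. All the Taylor series involved have nonnegative coefficients in positive degrees. We may therefore sum them at $s=1$, which gives (1).

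By monotone convergence,
\begin{equation}\label{2.6}
z={\mathcal L}^{-1}\big[z^2+V_+(1+\sigma v_0+\sigma z)\big].
\end{equation}
On bounded time intervals the kernel of ${\mathcal L}^{-1}$ is comparable with the heat kernel. Hence $z(t_0,x_0)<\infty$ implies $z^2\in L^1_{\rm loc}([0,t_0)\times\R^N)$. We can then sum \eqref{2.5} in the sense of distributions, and (2) follows.

If $V\in\cG$, then $v^V-v_0$ is a nonnegative solution of \eqref{2.6}. By induction it dominates the partial sums of $z$. So $\hat v$ is bounded on compact time intervals, and (3) follows from (2) and uniqueness.
\end{pf}

\section{Solutions to problem \eqref{P}}
The next lemma turns a slightly larger forcing term into a bound that is uniform in time and has the optimal decay in space.

\begin{lemma}\label{L3.1}
Let $V'\in\cY$ and $\varepsilon>0$. Assume that $({\rm P}_{V'})$ has a weak solution $w$ on $(0,\infty)$ with $1+\sigma w\ge0$. Then $V:=V'-\varepsilon h^2$ belongs to $\cG$, and $|v^V|\le Ch$. The constant $C$ depends only on $N$, $\varepsilon$, and an upper bound $K$ for $\|V'\|_\cY$.
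\end{lemma}
\begin{pf}
For $\delta>0$ let $\Phi(s):=s$ if $s\le0$, and
\[
\Phi(s):=sy^2,\qquad y:=(1+\sqrt{\delta s})^{-1},\qquad\mbox{if }s>0.
\]
For $s>0$ one computes $\Phi'=y^3$ and $\sqrt{\delta\Phi}=1-y$. Thus $\Phi$ is $C^1$ and concave, $\Phi<1/\delta$, and $\Phi-s\Phi'\ge0$.

Put $s=w/h$ and $\overline v:=h\Phi(s)$. For smooth $w$ and $\Phi$,
\[
(\partial_t-\Delta)\overline v=\Phi'(s)(\partial_t-\Delta)w+(\Phi-s\Phi')(-\Delta h)-h\Phi''(s)|\nabla s|^2,
\]
and the last two terms are nonnegative. Since $F_{V'}(w)$ is locally integrable and $\Phi'$ is bounded and continuous, mollification gives
\[
(\partial_t-\Delta)\overline v\ge\Phi'(s)F_{V'}(w)1_{\{t>0\}}
\]
in the sense of distributions.

Where $w\le0$ we have $\Phi'(s)F_{V'}(w)-F_V(\overline v)=\varepsilon h^2(1+\sigma w)\ge0$. Where $w>0$ we have $w=\overline v/y^2$, and $h\le1$ gives
\begin{align*}
\Phi'(s)F_{V'}(w)-F_V(\overline v)
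&=\frac{1-y}{y}\,\overline v^2-(1-y^3)V'-\sigma(1-y)V'\overline v+\varepsilon h^2(1+\sigma\overline v)\\
&\ge h^2\Big[\sqrt{\delta\Phi}\,(\Phi^2-K\Phi-3K)+\varepsilon\Big].
\end{align*}
The function $\sqrt\Phi\,(\Phi^2-K\Phi-3K)$ is bounded from below on $\Phi\ge0$. So the last line is nonnegative if $\delta=\delta(K,\varepsilon)$ is small. Then $\overline v$ is a bounded supersolution of \eqref{P}, and Lemma~\ref{L2.2} yields $-\Gamma*|V|\le v^V\le h/\delta$.
\end{pf}

\begin{lemma}\label{L3.2}
{\rm(1)} If $V\in\cO$, then $|v^V|\le Ch$ on $[0,\infty)\times\R^N$, and $C$ can be chosen locally uniformly in $V$.

\noindent{\rm(2)} If $V\in\cY\setminus\overline\cO$, then both expectations in \eqref{2.3} are infinite for all large $t$.
\end{lemma}
\begin{pf}
Assertion (1) follows from \eqref{2.2} and Lemma~\ref{L3.1}. Suppose that one of the expectations is finite along a sequence $t\to\infty$. By Lemma~\ref{L2.3}, $\hat v$ is then a weak solution on $(0,\infty)$. Lemma~\ref{L3.1} gives $V-\varepsilon h^2\in\cG$ for all $\varepsilon>0$, and so $V\in\overline\cO$.
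\end{pf}

\section{Stationary problem and its linearization}
\begin{lemma}\label{L4.1}
If $u$ is a stable solution and $\tilde u$ is a supersolution of \eqref{S}, then $u\le\tilde u$. In particular, there is at most one stable solution.
\end{lemma}
\begin{pf}
The difference $z=u-\tilde u$ satisfies $-\Delta z\le(2u+\sigma V)z-z^2$. By Hardy's inequality we may test with $z_+$, and we obtain $0\le Q_u(z_+)\le-\int z_+^3\,dx$.
\end{pf}

\begin{lemma}\label{L4.2}
Let $V\in\cO$. As $t\to\infty$, $v^V(t)$ converges locally uniformly to a strictly stable solution $u^V\in\cX$ of \eqref{S}. For every $\lambda>0$,
\begin{equation}\label{4.1}
\lim_{T\to\infty}\frac1T\log\EE^\lambda e^{\la Y_T,V\ra}=\lambda\Lambda(V).
\end{equation}
\end{lemma}
\begin{pf}
Let $v=v^V$. Testing the equation with $\partial_tv$ and using $|v|\le Ch$, we find
\[
\int_0^T\|\partial_tv\|_{L^2}^2\,dt\le\int\Big(\frac13v^3+Vv+\frac\sigma2Vv^2\Big)(T,x)\,dx\le C.
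\]
Let $t_n\to\infty$. By parabolic estimates, a subsequence of $v(t_n+\cdot)$ converges locally uniformly. The limit $u$ is independent of time, belongs to $\cX$, and solves \eqref{S}.

Choose $\varepsilon>0$ with $V+\varepsilon h^2\in\cO$. Along a further subsequence, $v^{V+\varepsilon h^2}(t_n+\cdot)$ converges in the same way to some $\tilde u\in\cX$ with $\tilde u\ge u$ and $1+\sigma\tilde u\ge0$. The difference $z=\tilde u-u\ge0$ satisfies
\[
-\Delta z=(2u+\sigma V)z+z^2+\varepsilon h^2(1+\sigma\tilde u).
\]
The last term is nonnegative and nontrivial, so $z>0$ by the strong maximum principle. Testing with $\psi^2/z$ gives $Q_u(\psi)\ge\int z\psi^2\,dx$ for $\psi\in C_c^\infty$, and by density for $\psi\in\cD$. Thus $u$ is strictly stable. By Lemma~\ref{L4.1} it does not depend on the sequence.

Finally, $\int v(T)\,dx=\int_0^T\!\int F_V(v)\,dx\,dt$ and $|F_V(v)|\le Ch^2$. Dominated convergence and Lemma~\ref{L2.3} give \eqref{4.1}.
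\end{pf}

\begin{lemma}\label{L4.3}
Let $V\in\cO$ and $q:=2u^V+\sigma V$.
\begin{itemize}
\item[\rm(1)] For each $f\in\cY$ the equation $\psi=\Gamma*(q\psi+f)$ has a unique solution $\psi\in\cX$. If $f\ge0$, then $\psi\ge0$.
\item[\rm(2)] The maps $\cO\ni V\mapsto u^V\in\cX$ and $\Lambda$ are real analytic. Moreover, $\Lambda$ is convex and $\Lambda(0)=0$.
\end{itemize}
\end{lemma}
\begin{pf}
The operator $\psi\mapsto\psi-\Gamma*(q\psi)$ is a compact perturbation of the identity on $\cX$. It is injective by strict stability, and hence invertible. If $f\ge0$, testing with $\psi_-$ gives $Q_{u^V}(\psi_-)\le0$, so $\psi_-=0$.

Let $V_n\to V$ in $\cO$. By Lemmas~\ref{L3.2} and \ref{L2.1}, $\{u^{V_n}\}$ is precompact in $\cX$. Each limit point is a stable solution of \eqref{S}, and so equals $u^V$. Thus $V\mapsto u^V$ is continuous. The map $(V,u)\mapsto u-\Gamma*F_V(u)$ is polynomial, so the implicit function theorem and (1) give analyticity. Convexity follows from \eqref{4.1} and H\"older's inequality.
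\end{pf}

\section{Proof of Theorem \ref{T1}}
Assertion (1) is contained in Lemmas~\ref{L2.2}, \ref{L3.2}, and \ref{L4.1}--\ref{L4.3}. For assertion (2) we fix $V_1,\dots,V_k\in C_c(\R^N)$ and put
\begin{gather*}
\Xi_t:=(\la Y_t,V_i\ra)_{i\le k},\qquad Z_T:=\Xi_T/T,\qquad V_\theta:=\sum_i\theta_iV_i,\\
D:=\{\theta\in\R^k:V_\theta\in\cO\},\qquad g(\theta):=\Lambda(V_\theta),\qquad J(y):=\sup_{\theta\in D}(\theta\cdot y-g(\theta)).
\end{gather*}
By \eqref{2.2}, $\theta\notin\overline D$ implies $V_\theta\notin\overline\cO$.

We call $(\lambda,y,\gamma)\in[0,\infty)\times\R^k\times[0,\infty)$ \emph{attainable} if, for every $\delta>0$, there is $\lambda'>0$ such that
\[
|\lambda'-\lambda|<\delta,\qquad\liminf_{T\to\infty}\frac1T\log\PP^{\lambda'}(|Z_T-y|<\delta)>-\gamma-\delta.
\]
The set of attainable triples is closed, and it is preserved when $\gamma$ is increased. By superposition it is also closed under addition.

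\begin{lemma}\label{L5.1}
If $\theta\in D$ and $\lambda>0$, then $\lambda\big(1,\nabla g(\theta),\theta\cdot\nabla g(\theta)-g(\theta)\big)$ is attainable. Under $\PP^\lambda$, $Z_T\to\lambda\nabla g(0)$ in probability.
\end{lemma}
\begin{pf}
Tilt $\PP^\lambda$ by $e^{T\theta\cdot Z_T}$. By \eqref{4.1}, the normalized logarithmic moment generating function of the tilted law converges to $\lambda(g(\theta+\cdot)-g(\theta))$ near $0$. This limit is differentiable, so Chebyshev's inequality shows that $Z_T\to\lambda\nabla g(\theta)$ in tilted probability. On the event $|Z_T-\lambda\nabla g(\theta)|<\delta$, the density of $\PP^\lambda$ with respect to the tilted law is at least
\[
\exp\big(-T[\lambda\theta\cdot\nabla g(\theta)-\lambda g(\theta)+|\theta|\delta+o(1)]\big).
\]
Since $\delta$ is arbitrary, the first claim follows. The second is the case $\theta=0$.
\end{pf}

Next we estimate the cost of creating a large mass. Let $B:=\overline{B(0,r)}$. If $\sigma=0$, let $\cP_a$ be the set of measures on $B$ with total mass $a>0$. If $\sigma=1$, let $\cP_a$ be the set of Dirac masses on $B$, whatever the value of $a$.

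\begin{lemma}\label{L5.2}
There are $C_r>0$, independent of $\lambda$, and $c_{\lambda,r}>0$ such that
\[
\PP^\lambda(X_s(B)\ge n)\ge c_{\lambda,r}\,e^{-C_rn}\quad\mbox{for all integers $n\ge1$ and all $s\ge n$}.
\]
\end{lemma}
\begin{pf}
Take a continuous $\phi\not\equiv0$ with $0\le\phi\le1_B$. We have $\PP_\mu(\la X_1,\phi\ra>2)>0$ for every $\mu\in\cP_a$. This is clear if $\sigma=1$. If $\sigma=0$, it holds because a nondegenerate infinitely divisible law has unbounded support. The probability is lower semicontinuous in $\mu$ and $\cP_a$ is compact, so it has a positive lower bound $\pi(a)<1$.

The variance in \eqref{2.4} is bounded in $s$. By the Paley--Zygmund inequality, $\PP^\lambda(X_s(B)\ge a_\lambda)\ge c$ for all $s\ge0$, where $a_\lambda:=\lambda|B|/2$.

Let $m\ge1$ be the least integer with $2^m\ge n$, so that $m\le n$ and $2^m\le2n$. With probability at least $c\,\pi(a_\lambda)$ we have $X_{s-m+1}(B)\ge2$. A state with mass at least $2^j$ in $B$ dominates a sum of $2^j$ elements of $\cP_1$. By the branching property, one unit of time later the mass in $B$ is at least $2^{j+1}$, with probability at least $\pi(1)^{2^j}$. Multiplying over $1\le j<m$ gives the lower bound $c\,\pi(a_\lambda)\pi(1)^{2n}$.
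\end{pf}

The following lemma takes the place of steepness.

\begin{lemma}\label{L5.3}
Let $\theta\notin\overline D$. There is $y\in\R^k$ with $\theta\cdot y>1$ such that $(0,ay,a)$ is attainable for every $a>0$.
\end{lemma}
\begin{pf}
\underline{Step 1: choice of $y$.}
Take $\tau\in(0,1)$ with $\tau\theta\notin\overline D$. By Lemma~\ref{L3.2} there is $t>0$ with $\EE_{\delta_0}e^{\tau\theta\cdot\Xi_t}=\infty$. Let $\Omega_t:=\la Y_t,h^2\ra$, and fix $\kappa_0>0$ with $\kappa_0h^2\in\cO$. Then $|\Xi_t|\le C\Omega_t$ and $\EE_{\delta_0}e^{\kappa_0\Omega_t}<\infty$.

Partition $\R^{k+1}$ into unit cubes, and let $E_1,E_2,\dots$ be those for which
\[
e^{-\gamma_j}:=\PP_{\delta_0}\big((\Xi_t,\Omega_t)\in E_j\big)>0.
\]
Pick $(y_j,\omega_j)\in E_j$ with $|y_j|\le C\omega_j$. Chebyshev's inequality gives
\begin{equation}\label{5.1}
|y_j|+\omega_j\le C(1+\gamma_j).
\end{equation}
So the number of indices with $\gamma_j\le R$ grows at most polynomially in $R$, and $\sum_je^{-\varepsilon\gamma_j}<\infty$ for every $\varepsilon>0$. On the other hand, $\sum_je^{\tau\theta\cdot y_j-\gamma_j}=\infty$. Therefore, for a fixed $\tau'\in(\tau,1)$, we have $\tau\theta\cdot y_j\ge\tau'\gamma_j$ for infinitely many $j$. By \eqref{5.1} we may pass to a subsequence along which
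\[
\gamma_j\to\infty,\qquad y_j/\gamma_j\to y,\qquad\theta\cdot y\ge\tau'/\tau>1.
\]

\noindent\underline{Step 2: nearby initial states.}
Given $\eta\in(0,1)$, choose $r>0$ such that
\[
\big|(V_i(x+\xi)-V_i(x))_{i\le k}\big|\le\eta h(x)^2\quad\mbox{for}\quad x\in\R^N,\ |\xi|\le r.
\]
We claim that, with $C$ independent of $\eta$ and $j$,
\begin{equation}\label{5.2}
\PP_\mu\big(|\Xi_t-y_j|\le C(1+\eta\gamma_j)\big)\ge e^{-\gamma_j}\quad\mbox{for all}\quad\mu\in\cP_1.
\end{equation}
First let $\mu=\sum_lm_l\delta_{x_l}$ have finite support. Take independent systems started from $m_l\delta_0$. Their sum has law $\PP_{\delta_0}$, and the sum of their translates by $x_l$ has law $\PP_\mu$. The two values of $\Xi_t$ differ by at most $\eta\Omega_t$, where $\Omega_t$ refers to the first sum. With \eqref{5.1} this gives \eqref{5.2}. The event in \eqref{5.2} is defined by a closed set, so the general case follows by weak approximation of $\mu$.
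\smallskip

\noindent\underline{Step 3: the burst.}
Fix $a>0$ and $\lambda>0$, and take $j$ with $\gamma_j>2a$. For large $T$ let $n:=\lfloor aT/\gamma_j\rfloor$, so that $1\le n\le T-t$. On the event $A_1:=\{X_{T-t}(B)\ge n\}$, select measurably $\mu_1,\dots,\mu_n\in\cP_1$ with $\sum_l\mu_l\le X_{T-t}$.

Conditionally on the past, realize the system on $[T-t,T]$ as the sum of $n+1$ independent systems. The first $n$ start from $\mu_1,\dots,\mu_n$, and the last starts from the remaining mass. Let $Y'\le Y_T$ be the occupation measure that is left after removing the contributions of the first $n$.

Define $b$ by $\kappa_0b=2C_ra/\gamma_j+2\lambda\Lambda(\kappa_0h^2)$. Since $\Lambda(\kappa_0h^2)>0$, Chebyshev's inequality and \eqref{4.1} give
\[
\PP^\lambda(\la Y_T,h^2\ra>bT)\le e^{-2C_raT/\gamma_j}\le e^{-2C_rn}
\]
for large $T$. By Lemma~\ref{L5.2}, the event $A_2:=A_1\cap\{\la Y',h^2\ra\le bT\}$ therefore has probability at least $\frac12c_{\lambda,r}e^{-C_rn}$ for large $T$.

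The event $A_2$ is determined by the past and the last system. Given these, the first $n$ systems all satisfy the inequality in \eqref{5.2} with probability at least $e^{-n\gamma_j}\ge e^{-aT}$. Hence there is an event of probability at least $\exp(-T[a+C_ra/\gamma_j+o(1)])$ on which
\[
|Z_T-ay|\le Cb+Ca\Big(\frac1{\gamma_j}+\eta\Big)+a\Big|\frac{y_j}{\gamma_j}-y\Big|+o(1).
\]
Given $\delta>0$, first choose $\eta$ with $Ca\eta<\delta/2$. This fixes $r$ and $C_r$. Then choose $j$ large and $\lambda<\delta$ small, so that $C_ra/\gamma_j<\delta$ and the other terms on the right add up to less than $\delta/2$. This shows that $(0,ay,a)$ is attainable.
\end{pf}

\begin{lemma}\label{L5.4}
Under $\PP$, the vectors $Z_T$ satisfy the large deviation principle with speed $T$ and good rate function $J$.
\end{lemma}
\begin{pf}
Since $D$ is a neighbourhood of $0$, the function $J$ has compact sublevel sets and $Z_T$ is exponentially tight. Chebyshev's inequality with $\theta\in D$, together with a finite covering, gives the upper bound on compact sets. Exponential tightness extends it to closed sets.

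For the lower bound, let ${\mathcal C}$ be the closed convex cone generated by $(0,0,1)$ and by the triples in Lemmas~\ref{L5.1} and \ref{L5.3}. Every element of ${\mathcal C}$ is attainable. The function
\[
H(y):=\inf\{\gamma\,:\,(1,y,\gamma)\in{\mathcal C}\}
\]
is convex, lower semicontinuous, and nonnegative, and $H(\nabla g(0))=0$. Let $H^*$ be its Legendre transform, so that $H^*(0)=0$.

Lemma~\ref{L5.1} gives $H^*\ge g$ on $D$. If $\theta\notin\overline D$ and $y$ is as in Lemma~\ref{L5.3}, then $H(\nabla g(0)+ay)\le a$ for all $a>0$, whence $H^*(\theta)=\infty$. If $\theta\in\overline D$ and $0<\tau<1$, then $g(\tau\theta)\le H^*(\tau\theta)\le\tau H^*(\theta)$. Consequently $\theta\cdot y-H^*(\theta)\le J(y)/\tau$ for all $\theta$ and $y$. By the Fenchel--Moreau theorem, $H=H^{**}\le J$.

Now let $J(y)<\infty$. Then $\tau(1,y,J(y))$ is attainable for every $\tau\in(0,1)$. Take a corresponding density $\lambda'<1$, and add an independent system of density $1-\lambda'$. By Lemma~\ref{L5.1}, its contribution to $Z_T$ tends to $(1-\lambda')\nabla g(0)$ in probability. Taking $\tau$ and $\lambda'$ close to $1$, we obtain
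\[
\liminf_{T\to\infty}\frac1T\log\PP(|Z_T-y|<\delta)\ge-J(y)\quad\mbox{for every}\quad\delta>0.
\]
This is the lower bound.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T1} (2)]
We use the Dawson--G\"artner theorem \cite[Theorem~4.6.9]{DZ}. It states that principles with good rate functions for all finite-dimensional projections imply the principle on the algebraic dual, whose good rate function is the supremum of the projected ones. By Lemma~\ref{L5.4}, $L_T$ therefore satisfies the principle on the algebraic dual of $C_c(\R^N)$, with rate function $I$. The set ${\mathcal M}$ of positive functionals is closed, carries the vague topology, and contains $L_T$ almost surely. So the principle restricts to ${\mathcal M}$ (see \cite[Lemma~4.1.5]{DZ}).
\end{pf}

\begin{pf}[Proof of Corollary \ref{C1}]
Choose $V_n,W_n\in C_c(\R^N)$, with supports in a fixed ball, such that
\[
V_n\le1_A\le V_n+W_n,\qquad0\le W_n\le1,\qquad\int W_n\,dx\to0.
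\]
Then $\|\Gamma*W_n\|_\cX\to0$. Fix $\kappa>0$ and a small $\varepsilon>0$. For large $n$, the function $2\Gamma*(\kappa W_n+\varepsilon h^2)$ is at most $C\varepsilon h$, and so it is a supersolution for the forcing term $\kappa W_n+\varepsilon h^2$. Hence $\kappa W_n\in\cO$, and \eqref{2.1} gives
\[
0\le\Lambda(\kappa W_n)\le2\int(\kappa W_n+\varepsilon h^2)\,dx.
\]
Thus $\Lambda(\kappa W_n)\to0$ for every $\kappa>0$.

By Chebyshev's inequality, $\la L_T,V_n\ra$ is an exponentially good approximation of $L_T(A)$. Also $\kappa\la\rho,W_n\ra\le I(\rho)+\Lambda(\kappa W_n)$, so $\la\rho,V_n\ra\to\rho(A)$ uniformly on each sublevel set of $I$. These are the two hypotheses of the extended contraction principle \cite[Theorem~4.2.23]{DZ}, whose conclusion is the corollary.
\end{pf}

\section{Proof of Theorem \ref{T2}}
In this section $\sigma=0$.

\begin{pf}[Proof of assertions (1) and (2)]
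Let $V\in\cO$ and $u=u^V$. Since $V=F_V(u)-u^2$ and $u=\Gamma*F_V(u)$, we have
\begin{align*}
\int V\rho\,dx-\Lambda(V)&=\int F_V(u)\,(\Gamma*f)\,dx-\int u^2\rho\,dx\\
&=\int(uf-u^2\rho)\,dx=I_0(\rho)-\int(u-u_\rho)^2\rho\,dx.
\end{align*}
This proves (1).

Let $W=W_\rho\in\overline\cO$ and $0<\tau<1$. Then $\tau W\in\cO\cap C_c$, and $\tau u_\rho$ is a supersolution of $({\rm S}_{\tau W})$. By Lemma~\ref{L4.1}, $u^{\tau W}\le\tau u_\rho$. Since $u_\rho$ has compact support, \eqref{2.1} gives $\Lambda(\tau W)\le0$. Therefore
\[
I(\rho)\ge\tau\int W\rho\,dx=\tau I_0(\rho),
\]
and we let $\tau\to1$. If $f\ge0$, then $u_\rho\ge0$ is a supersolution of $({\rm P}_W)$, so $W\in\cG$. If $f$ is supported in a fixed ball and is small in $C^2$, then $W$ is small in $\cY$. This proves (2).
\end{pf}

\begin{pf}[Proof of assertion (3)]
Let $\varphi:=\psi^4$. Since $|\Delta\varphi|\le C\psi^2$, the number
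\[
S:=\frac14\int_{\{\varphi>0\}}\frac{(\Delta\varphi)^2}{\varphi}\,dx
\]
is finite. We claim that
\begin{equation}\label{6.1}
S':=\sup_{V\in\cO}\int\varphi V\,dx<S.
\end{equation}
Granting this, we get $I(1+M\varphi)\le I(1)+MS'=MS'$. On the other hand, $I_0(1+M\varphi)/M\to S$ as $M\to\infty$, and (3) follows.

To prove \eqref{6.1}, take $\chi\in C_c^\infty(\{\varphi>0\})$ and $\beta\in C_c^\infty([0,1))$ with
\[
\int\frac{\chi\Delta\varphi}{2\varphi}\,dx=1,\qquad\beta(0)=1,\qquad\int_0^1\beta\,dt=0.
\]
For $\gamma,\varepsilon\in(0,1)$ set
\[
m_0:=\gamma e^{-\gamma t}\varphi(x),\qquad m_1:=\beta(t)\chi(x),\qquad m:=m_0+\varepsilon\gamma m_1,
\]
so that $\int_0^\infty m\,dt=\varphi$. Let $V\in\cO$ and $v=v^V$. Since $v$ is bounded and $v(0)=0$, testing \eqref{P} with $m$ gives
\[
\int\varphi V\,dx={\mathcal A}(m),\qquad{\mathcal A}(m):=\int_0^\infty\!\!\int\big[-v(\partial_tm+\Delta m)-v^2m\big]\,dx\,dt.
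\]
On $\{\varphi>0\}$ put $a(x):=(\gamma\varphi-\Delta\varphi)/(2\varphi)$ and $w:=v-a$. Let $\|w\|$ be the $L^2$ norm of $w$ on $(0,1)\times{\rm supp}\,\chi$. The constants below do not depend on $V$, $\gamma$, or $\varepsilon$.

We have $-(\partial_tm_0+\Delta m_0)=2am_0$ and $\int\Delta\varphi\,dx=0$. Hence
\[
{\mathcal A}(m_0)=\iint(a^2-w^2)m_0\,dx\,dt\le S+C\gamma^2-c\gamma\|w\|^2.
\]
In ${\mathcal A}(m_1)$, the terms without $w$ add up to $\int a\chi\,dx$, by the choice of $\beta$. Hence
\[
{\mathcal A}(m_1)\le-1+C\gamma+C\|w\|+C\|w\|^2.
\]
For small $\varepsilon$, Young's inequality now yields
\[
\int\varphi V\,dx\le S+C\gamma^2-\gamma(\varepsilon-C\varepsilon^2).
\]
Choosing first $\varepsilon$ and then $\gamma$ small, we obtain \eqref{6.1}.
\end{pf}

\section{Uniform estimate for $u^\kappa$}
Let $V\in C_c(\R^N)\setminus\{0\}$ be nonnegative. For $0\le\kappa<\kappa^*$ put
\[
u^\kappa:=u^{\kappa V},\qquad q^\kappa:=2u^\kappa+\sigma\kappa V.
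\]
By Lemma~\ref{L2.2}, $u^\kappa$ is nonnegative and nondecreasing in $\kappa$. Hence $u^\kappa\ge\kappa\Gamma*V$, and stability, tested with one fixed function, shows that $\kappa^*<\infty$.

The next lemma follows the method of \cite[Sections~4 and 6]{IK}. The use of powers of the solution as test functions goes back to \cite{CR}.

\begin{lemma}\label{L7.1}
If $5\le N\le15$, then $\sup_{0<\kappa<\kappa^*}\|u^\kappa\|_\cX<\infty$.
\end{lemma}
\begin{pf}
Let ${\rm supp}\,V\subset B(0,R)$. We treat two cases together:
\begin{itemize}
\item[(i)] $w=u^\kappa$, $\alpha=1$, $K=\kappa^*\|V\|_\infty$, and $r=4R$;
\item[(ii)] $w(x)=|x|^{2-N}u^\kappa(x/|x|^2)$, $\alpha=|x|^{N-6}$, $K=0$, and $r=1/(3R)$.
\end{itemize}
The Kelvin transformation is an isometry of $\cD$ (see \cite[Lemma~4.2]{IK}). So in both cases $w$ is a bounded nonnegative $H^1$ function on $B(0,3r)$, and
\begin{equation}\label{7.1}
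\begin{gathered}
-\Delta w\le\alpha w^2+K(1+w)\quad\mbox{in}\quad B(0,3r),\\
2\int\alpha w\psi^2\,dx\le\int|\nabla\psi|^2\,dx\quad\mbox{for}\quad\psi\in H^1_0(B(0,3r)).
\end{gathered}
\end{equation}
It suffices to bound $w$ on $B(0,r)$ independently of $\kappa$.

Let $\nu:=10/3$, and fix $c_1$ with $\nu^2/(2\nu-1)=100/51<c_1<2$. Let $\zeta=\eta^8$, where $\eta\in C_c^\infty(B(0,3r))$, $0\le\eta\le1$, and $\eta=1$ on $B(0,2r)$. Put
\[
{\mathcal E}:=\int|\nabla(w^\nu\zeta)|^2\,dx,\qquad{\mathcal S}:=\int\alpha w^{2\nu+1}\zeta^2\,dx.
\]
Expanding the gradients and using Young's inequality and \eqref{7.1}, we get
\begin{align*}
{\mathcal E}&\le c_1\int\nabla w\cdot\nabla(w^{2\nu-1}\zeta^2)\,dx+C\int w^{2\nu}|\nabla\zeta|^2\,dx\\
&\le c_1{\mathcal S}+C\int\big[K(w^{2\nu-1}+w^{2\nu})\zeta^2+w^{2\nu}|\nabla\zeta|^2\big]\,dx.
\end{align*}
We have $|\nabla\zeta|^2\le C\zeta^{4\nu/(2\nu+1)}$. Also $\alpha\ge c$ on the support of $\nabla\zeta$, and $\alpha=1$ if $K\ne0$. Hence, for every $\varepsilon>0$, the last integral is at most $\varepsilon{\mathcal S}+C_\varepsilon$. The second inequality in \eqref{7.1} gives $2{\mathcal S}\le{\mathcal E}$. Since $c_1<2$, we conclude that ${\mathcal E}\le C$.

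By the Sobolev inequality, $w$ is bounded in $L^{p_0}(B(0,2r))$, where
\[
p_0=\frac{20N}{3(N-2)}.
\]
For $N\le15$ we have $p_0>N/2$. The weight $\alpha$ is bounded on $B(0,2r)$, except in case (ii) with $N=5$. In that case $\alpha=|x|^{-1}\in L^4(B(0,2r))$ and $1/p_0+1/4=34/100<2/5$. So in all cases $\alpha w+K$ is bounded in $L^p(B(0,2r))$ for some $p>N/2$.

The local boundedness theorem \cite[Theorem~4.1]{HL} applies to $-\Delta w\le(\alpha w+K)w+K$. It bounds $\sup_{B(0,r)}w$ in terms of this $L^p$ norm, $K$, and $\|w\|_{L^2(B(0,2r))}$. All three are bounded independently of $\kappa$.
\end{pf}

\section{Proof of Theorem \ref{T3}}
Keep the notation of Section~7, and let $g(\kappa):=\Lambda(\kappa V)$. Dots denote derivatives with respect to $\kappa$. By Lemma~\ref{L4.3},
\begin{equation}\label{8.1}
\dot u^\kappa=\Gamma*\big[q^\kappa\dot u^\kappa+V(1+\sigma u^\kappa)\big]\ge0,\qquad
\dot g=\int\big[q^\kappa\dot u^\kappa+V(1+\sigma u^\kappa)\big]\,dx.
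\end{equation}
Differentiating once more, we find in the same way that $\ddot u^\kappa\ge0$ and
\[
\ddot g=\int\big[q^\kappa\ddot u^\kappa+2(\dot u^\kappa)^2+2\sigma V\dot u^\kappa\big]\,dx>0.
\]
Since $\dot g(0)=\int V\,dx$, the function $J_V$ is analytic and strictly convex on $(\int V\,dx,a^*)$. Since $\kappa^*<\infty$, it is finite, convex, and nondecreasing on $[\int V\,dx,\infty)$. The limit in Theorem~\ref{T3} therefore follows from Lemma~\ref{L5.4} with $k=1$.

\begin{pf}[Proof of assertion (1)]
By Lemmas~\ref{L7.1} and \ref{L2.1} and monotonicity, $u^\kappa$ converges in $\cX$ as $\kappa\uparrow\kappa^*$. The limit $u^*\ge0$ is a stable solution of $({\rm S}_{\kappa^*V})$. Let $q^*:=2u^*+\sigma\kappa^*V$.

We claim that $\varphi=\Gamma*(q^*\varphi)$ has a nontrivial solution in $\cX$. Otherwise the Fredholm alternative and the implicit function theorem give a solution $\tilde u\in\cX$, close to $u^*$, for the forcing term $\kappa^*V+\varepsilon h^2$ with small $\varepsilon>0$. Then $1+\sigma\tilde u>0$, so the integral equation shows that $\tilde u\ge0$. Thus $\tilde u$ is a supersolution of the parabolic problem, and $\kappa^*V\in\cO$ by \eqref{2.2}. Since $\cO$ is open, this contradicts the definition of $\kappa^*$.

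We have $Q_{u^*}\ge0$ and $Q_{u^*}(|\varphi|)=Q_{u^*}(\varphi)=0$. So $|\varphi|$ solves the same equation, and we may assume $\varphi>0$. Testing the equation for $\dot u^\kappa$ with $\varphi$, we obtain
\[
\int(q^*-q^\kappa)\varphi\dot u^\kappa\,dx=\int V(1+\sigma u^\kappa)\varphi\,dx\ge\int V\varphi\,dx>0.
\]
As $\kappa\uparrow\kappa^*$ we have $(q^*-q^\kappa)\varphi\le o(1)h$, while $q^\kappa\ge2\kappa\Gamma*V\ge ch$. Hence $\int q^\kappa\dot u^\kappa\,dx\to\infty$, and $a^*=\infty$ by \eqref{8.1}.
\end{pf}

\begin{pf}[Proof of assertion (2)]
We construct a singular solution and check its stability by Hardy's inequality, as in \cite{BV}. Let $A:=2(N-4)$. For $N\ge16$ we have $2A<(N-2)^2/4$.

The function $|x|^{-2}w(\log|x|)$ solves $-\Delta u=u^2$ if and only if
\[
w''+(N-6)w'-Aw+w^2=0.
\]
The origin is a saddle point of this equation, and its stable manifold contains a solution with $w\sim e^{-(N-4)s}$ as $s\to\infty$. The energy $\frac12(w')^2-\frac A2w^2+\frac13w^3$ decreases to $0$. As long as $0<w<3A/2$, it is at most $\frac12(w')^2$. Going backward in $s$, the solution therefore increases at a rate bounded from below, and it reaches $5A/4$ at some $s_1$.

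Let $\Theta$ be the mollification of $\min\{\cdot,A\}$ by a nonnegative even kernel supported in $(-A/8,A/8)$. Put $\tilde w:=\Theta(w)$ for $s\ge s_1$ and $\tilde w:=A$ for $s\le s_1$. Then $\tilde w$ is smooth and $0<\tilde w\le A$. Since $\Theta$ is concave, for $s\ge s_1$ we have
\[
-\tilde w''-(N-6)\tilde w'\ge-\Theta'(w)w(A-w)\ge-\tilde w(A-\tilde w).
\]
The second inequality is clear if $w\ge A$ or $w\le7A/8$. In between it follows from $0\le\Theta'\le1$ and $A/2\le\tilde w\le w\le A$.

For $R>1$ set
\[
U(x):=|x|^{-2}\tilde w\big(\log(|x|/R)\big),\qquad V:=\frac{-\Delta U-U^2}{1+\sigma U}.
\]
Then $V\ge0$ is smooth and supported in an annulus, and $V\le CR^{-2}|x|^{-2}$. It is nontrivial, since otherwise $\tilde w\equiv A$. The function $U$ is an unbounded solution of \eqref{S}, and it belongs to $\cD\cap L^{2N/(N+2)}$. For large $R$, Hardy's inequality gives $\varepsilon_0>0$ such that
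\begin{equation}\label{8.2}
Q_U(\psi)\ge\varepsilon_0\int|\nabla\psi|^2\,dx\quad\mbox{for}\quad\psi\in\cD.
\end{equation}

If $\kappa^*>1$, then Lemma~\ref{L4.1} gives $U\le u^V$, which is impossible because $u^V$ is bounded. So $\kappa^*\le1$, and Lemma~\ref{L4.1} gives $u^\kappa\le U$ for $0<\kappa<\kappa^*$. Thus $q^\kappa\le2U+\sigma V$. By \eqref{8.1} and \eqref{8.2},
\[
\varepsilon_0\|\nabla\dot u^\kappa\|_{L^2}^2\le\int V(1+\sigma U)\dot u^\kappa\,dx\le C\|\nabla\dot u^\kappa\|_{L^2}.
\]
Hence $\dot u^\kappa$ is bounded in $L^{2N/(N-2)}$. By H\"older's inequality and \eqref{8.1}, $\dot g$ is bounded, that is, $a^*<\infty$.
\end{pf}

\begin{pf}[Proof of assertion (3)]
Let $\sigma=0$. Take $\rho=1+M\psi^4$ as in Theorem~\ref{T2}~(3), and let $V:=W_\rho$. By Theorem~\ref{T2}~(2), $V\notin\overline\cO$, and so $\kappa^*<1$. The function $V$ changes sign, for otherwise $0$ or $u_\rho$ would be a nonnegative supersolution of \eqref{P}.

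For $0<\kappa<\kappa^*$ let $u^\kappa:=u^{\kappa V}$ and $z:=u_\rho-u^\kappa$. The function $\xi:=z-(1-\kappa)\dot u^\kappa\in\cX$ satisfies $\xi=\Gamma*(2u^\kappa\xi+z^2)$. By Lemma~\ref{L4.3}, $\xi\ge0$. Divide by $\Gamma$ and let $|x|\to\infty$. Since $u_\rho$ has compact support, \eqref{2.1} gives
\[
(1-\kappa)\frac{d}{d\kappa}\Lambda(\kappa V)\le-\Lambda(\kappa V)\le-\kappa\int V\,dx.
\]
As $\kappa^*<1$, we conclude that $a^*<\infty$.
\end{pf}

\end{document}
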